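# Kinetics of the Two-dimensional Long-range Ising Model after a Quench to Zero Temperature: Growth Bounds and Lattice Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional Ising model with coupling $J(r)=r^{-(2+\sigma)}$, $\sigma>0$, quenched from infinite to zero temperature. Simulations suggest that domains grow as $t^{1/z}$ with a universal exponent $z=4/3$. We give rigorous results for the full many-domain system. On any Bravais lattice, and from any initial state, the mean number of spins reversed by time $t$ is at most of order $t^{1/\mathcal Z}$ per unit length of initial interface. Here $\mathcal Z=4/3$ for $\sigma\ge1$ (with a logarithmic factor at $\sigma=1$) and $\mathcal Z=(2+2\sigma)/(2+\sigma)$ for $\sigma<1$, and these exponents are optimal. Consequently, a growth law measured through the interface density must have $z\ge\mathcal Z$. Equality follows from two explicit scaling hypotheses when $\sigma\ne1$. On the honeycomb lattice, instead, we prove for every $\sigma>0$ that finite domains can be frozen and that the interface density stays bounded away from zero.

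## I. Introduction

A ferromagnet cooled suddenly into its ordered phase develops domains whose typical size usually grows as $L(t)\sim t^{1/z}$ [1]. The exponent is often inferred from the time $R^z$ needed to close one domain of size $R$. This presumes that each domain evolves as if the others were absent. We are concerned with what can be proved without that presumption, for single spin-flip kinetics.

**Short-range systems –** With nearest-neighbour couplings one expects $z=2$ [1]. At $T=0$ on the square lattice, the shrinkage of a convex domain on the time scale $R^2$ is a theorem [2]. On the honeycomb lattice a hexagon of parallel spins is stable, and the quench freezes [3,4]. For states with many domains, rigorous results typically take the form of one-sided, time-averaged bounds, introduced by Kohn and Otto for conserved continuum models [5].

**Long-range systems –** For $J(r)\sim r^{-(d+\sigma)}$, Bray and Rutenberg predicted $z=\min(1+\sigma,2)$ [6], which is observed at $T>0$ [7]. At $T=0$ in $d=2$, Agrawal, Corberi, Lippiello, Politi and Puri [8] found instead $z=4/3$ for all $\sigma$, as did Christiansen, Majumder and Janke [9]. The evidence consists of simulations and, in Ref. [8], of a partly numerical analysis of one domain. Reference [8] leaves open both a derivation and the question of whether the exponent survives on the triangular and honeycomb lattices.

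The many-domain problem has two specific difficulties. At $T=0$ a spin flips at the same rate however little energy it releases, so there is no gradient-flow relation between speed and dissipation of the kind used in Ref. [5]. Moreover, the fields that drive a large domain are so weak that one stray spin can overcome them from far away.

Here we bound the speed of the dynamics for arbitrary configurations, and deduce that the exponent $3/4$ measured for $\sigma\ge1$ is the largest possible one. The matching lower bound on $L(t)$ is obtained only under hypotheses, and for $\sigma<1$ it gives an exponent larger than $3/4$. The triangular lattice obeys the same bounds as the square one. On the honeycomb lattice ordering is arrested, however slowly the summable interaction decays.

Section II defines the model and Sec. III states the results. Section IV derives local estimates, which Sec. V combines to treat many domains. Section VI deals with the honeycomb lattice, and Sec. VII lists open points. A lattice sum is estimated in the Appendix.

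## II. The model and its observables

Spins $s_x=\pm1$ live on a torus of side $\mathcal L$ and are repeated periodically on $\mathbb Z^2$. The energy and the local field are

$$
\mathcal H=-\frac12\sum_{x\in\text{torus}}s_xh_x,\qquad h_x=\sum_{v\in\mathbb Z^2}J(v)s_{x+v}. \tag{1}
$$

Here $J(v)=|v|^{-(2+\sigma)}$, except that $J(v)=0$ for $v\in\mathcal L\mathbb Z^2$, since a spin does not act on itself. Each spin carries an independent Poisson clock of rate one. When the clock rings, the spin flips if $s_xh_x\le0$, releasing the energy $2|h_x|$. This is the $T=0$ Metropolis kinetics of Ref. [8] in continuous time.

We write $a\lesssim b$ for $a\le{\rm const}\cdot b$, and $a\asymp b$ if also $b\lesssim a$. Constants, including $c$ and $c'$, are positive and never depend on $\mathcal L$, on time or on the configuration. We put $\|x\|=\max(|x_1|,|x_2|)$ and $Q_r=\{x:\|x\|\le r\}$.

Outside Sec. VI we use only that $J$ is even and non-negative, that $J(v)\lesssim|v|^{-2-\sigma}$, and that $J(v)\gtrsim|v|^{-2-\sigma}$ for $0<|v|<\mathcal L$. Every planar Bravais lattice, written in its lattice coordinates, is therefore covered. Evenness gives the cancellation of mirror spins exploited in Ref. [8]:

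$$
h_x=\sum_{v:\ s_{x+v}=s_{x-v}=+1}J(v)\;-\sum_{v:\ s_{x+v}=s_{x-v}=-1}J(v). \tag{2}
$$

We also use repeatedly that $\sum_{|v|\ge\lambda}J(v)\lesssim\lambda^{-\sigma}$.

In a quench the initial spins are independent and unbiased, and averages are taken as $\mathcal L\to\infty$. Probabilities of local events are Lipschitz in $t$, uniformly in $\mathcal L$, so they converge along subsequences. Our statements hold for every such limit.

A *broken bond* is an antiparallel pair of neighbours along a lattice axis. The interface density $\rho(t)$ is the mean number of broken bonds per site, and $1/\rho(t)$ is one standard measure of the domain size. Another, used in Ref. [8], is the smallest integer $L(t)$ at which $C(r,t)=\langle s_0(t)s_{re_1}(t)\rangle$ is at most $1/2$. Every path between opposite spins contains a broken bond, so

$$
\mathbb P\big(s_0(t)\ne s_v(t)\big)\le(|v_1|+|v_2|)\,\rho(t),\qquad\text{and hence}\qquad \rho(t)L(t)\ge\tfrac14 . \tag{3}
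$$

## III. Analytical results

Define

$$
\mathcal Z=\begin{cases}\dfrac{2+2\sigma}{2+\sigma},&\sigma<1,\\[2mm] 4/3,&\sigma\ge1,\end{cases}
\qquad
G(t)=\begin{cases}t^{1/\mathcal Z},&\sigma\ne1,\\ t^{3/4}(\ln t)^{1/2},&\sigma=1.\end{cases} \tag{4}
$$

**Theorem 1.** *Start from any configuration with $P$ broken bonds. Let $N(t)$ be the number of spins that flip at least once by time $t$. For $t\ge2$ and $G(t)\le c\mathcal L$,*

$$
\langle N(t)\rangle\lesssim P\,G(t). \tag{5}
$$

*For $\sigma\neq1$ this order is attained.*

No scaling assumption enters Theorem 1. Parts (b) and (c) of the next theorem use the following equal-time hypotheses, neither of which refers to a growth exponent.

**(H1) Porod's law.** The product $\rho(t)L(t)$ is bounded. By Eq. (3), this says that the two measures of the domain size are comparable.

**(H2) Islands.** $L(t)\to\infty$, and there are $a,p>0$ with the following property. For all large $t$ and $r=aL(t)$, with probability at least $p$ the negative spins of $Q_{K_1r}$ all lie in $Q_r$ and number at least $pr^2$. Here $K_1$ is a large constant that depends only on the coupling.

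**Theorem 2.** *Consider the quench on a Bravais lattice.*

*(a) If $L(t)$ is finite at all times, then*

$$
\sum_{k\ge1}\rho(2^k)\,G(2^k)=\infty . \tag{6}
$$

*In particular, $\rho(t)\lesssim t^{-1/z}$ is impossible for $z<\mathcal Z$.*

*(b) Under (H1), $L(t)\lesssim G(t)$ for all $t\ge2$.*

*(c) Under (H1) and (H2), and for $\sigma\ne1$, $L(t)\asymp t^{1/\mathcal Z}$.*

The proviso in (a) is needed anyway for $L(t)$ to have a growth law.

**Theorem 3.** *Consider the honeycomb lattice with unit bond length and $J(r)=r^{-(2+\sigma)}$, for any $\sigma>0$. There are arbitrarily large finite sets $F$ such that, if the spins of $F$ are parallel, then $s_xh_x\ge1/8$ for all $x\in F$, whatever the other spins are. After a quench, $\inf_t\rho(t)>0$, and a scaling form $C(r,t)\simeq f(r/L(t))$ with $L(t)\to\infty$ and $f(0^+)=1$ is impossible.*

## IV. Evolution of a single domain

We need local estimates that remain valid when other domains are present. Throughout, $r$ is large and all boxes and discs fit in the torus.

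### A. Stability of a domain

We say that a set $U$ *confines* $Q_b$ if all negative spins of $Q_b$ lie in $U$.

**Lemma 1.** *There is an integer $w$ with the following property. Let $U$ be a union of lattice rectangles at mutual $\|\cdot\|$-distance greater than $2w$. If $x\notin U$ and all negative spins of $x+Q_w$ lie in $U$, then $h_x>0$. Hence, if $U$ confines $Q_b$, it continues to do so as long as the frame $b-w\le\|x\|\le b$ stays positive.*

*Proof.* At most one rectangle meets $x+Q_w$. It is convex and does not contain $x$, so it contains no pair $x\pm v$. It also misses the row or the column of $x$, so one pair of opposite neighbours of $x$ is positive. Equation (2) gives $h_x\ge2\min_iJ(e_i)-O(w^{-\sigma})$, which is positive for large $w$. For the last claim, consider the first spin of $Q_b\setminus U$ to turn negative. ∎

Put $\ell(r)=r^{\mathcal Z-1}$ for $\sigma\ne1$, and $\ell(r)=(r/\ln r)^{1/3}$ for $\sigma=1$.

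**Lemma 2.** *There is $c_0>0$ with the following property. If the disc $|x|\le r$ is positive at time zero, then, whatever the other spins are, the disc $|x|\le r/2$ stays positive until time $c_0r\ell(r)$, except with probability at most $e^{-r}$.*

*Proof.* The Appendix provides a length $\delta\asymp1/\ell(r)$, a constant $\Gamma$, and weights $\omega_x(v)\ge0$ for $r/4\le|x|\le r$, such that

$$
\mathbf 1[h_x\le0]\le\sum_v\omega_x(v)\,\mathbf 1[s_{x+v}=-1],\qquad
\sum_v\omega_x(v)\,e^{(|x+v|-|x|)/\delta}\le\Gamma . \tag{7}
$$

Let $\tau$ be the time of the first flip in $|x|\le r/2$. Let $q_x(t)$ be the probability that $s_x$ is negative at some time up to $\min(t,\tau)$.

Before $\tau$ the field is positive for $|x|<r/4$, so $q_x=0$ there. For $r/4\le|x|\le r$, the first inequality in (7) gives

$$
q_x(t)\le\int_0^t\sum_v\omega_x(v)\,q_{x+v}(t')\,dt' .
$$

For $|x|>r$ we use $q_x\le1$. By the second inequality in (7), $\bar q(t)=\sup_xq_x(t)e^{(r-|x|)/\delta}$ obeys $\bar q(t)\le1+\Gamma\int_0^t\bar q$, so $\bar q(t)\le e^{\Gamma t}$. Hence

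$$
\mathbb P(\tau\le t)\lesssim r^2e^{\Gamma t-r/(2\delta)} .
$$

Take $t=r/(4\Gamma\delta)$, and note that $\delta\to0$ as $r\to\infty$. ∎

### B. Closure of sparse domains

We use a discrete form of the Hardy–Littlewood inequality. Given a finite measure $\mu$ on $\mathbb Z$, call an integer $b$ *$\varepsilon$-good* if $\mu([b-\lambda,b+\lambda])\le\varepsilon\lambda$ for all $\lambda\ge1$. Then

$$
\#\{b\text{ not }\varepsilon\text{-good}\}\le6\mu(\mathbb Z)/\varepsilon . \tag{8}
$$

Indeed, each such $b$ lies in an interval with at most $3\lambda$ integers and mass above $\varepsilon\lambda$. Some subfamily of these intervals has the same union and covers no point more than twice.

**Lemma 3.** *There are constants $K,\varepsilon_0,c_1$ with the following property. Let $U$ be a fixed set meeting at most $\varepsilon_0r$ rows and at most $\varepsilon_0r$ columns. From any initial state, the probability that $U$ confines $Q_{Kr}$ throughout $[0,c_1r^{\mathcal Z}]$ and that $Q_r$ contains a negative spin at time $c_1r^{\mathcal Z}$ is at most $e^{-r}$.*

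*Proof.* **The driving field.** Let $\varepsilon$ be small and $\varepsilon_0=\varepsilon/20$. Apply Eq. (8) to the counting measure of the columns meeting $U$, and then to that of the rows. This yields a rectangle $R$, with $Q_r\subset R\subset Q_{2r}$, whose four sides have $\varepsilon$-good coordinates. Let $A$ be the set of negative spins in $R$, and suppose that $U$ confines $Q_{Kr}$.

For $x\in R$, let $D\le3r$ be the $\|\cdot\|$-distance from $x$ to the complement of $R$. A good side lies within distance $D$ of $x$. Hence, for every $\lambda\ge D$, the box $x+Q_{2\lambda}$ contains $\lesssim\varepsilon\lambda^2$ sites of $U$. Summing over $\lambda=D,2D,4D,\dots$ gives

$$
\sum_{\|v\|\ge D}J(v)s_{x+v}\ge cD^{-\sigma}-c'\varepsilon D^{-\sigma}-c'(Kr)^{-\sigma}.
$$

For small $\varepsilon$ and large $K$, this is at least some $\eta\asymp r^{-\sigma}$. If $\|v\|<D$, both sites $x\pm v$ lie in $R$. Pairing these terms as in Eq. (2), we get

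$$
h_x\ge\eta-\sum_{v:\ x\pm v\in A}J(v)\qquad(x\in R). \tag{9}
$$

We now find a function $\Phi(A)\ge0$ whose mean rate of change is at most $-\Phi/4$ whenever Eq. (9) holds. The mean of $\Phi$ at time $t$, restricted to the event that confinement has not yet failed, is then at most $e^{-t/4}$ times its initial value.

**The case $\sigma<1$.** For a unit vector $\theta$ and $\delta>0$, take $\Phi=\sum_{x\in A}e^{\theta\cdot x/\delta}$. Put $\omega(v)=\min\{1,2J(v)/\eta\}$. One of $\pm v$ has a non-negative projection on $\theta$, so Eq. (9) implies

$$
\mathbf 1[h_x\le0]\le\sum_{v:\ \theta\cdot v\ge0}\omega(v)\,\mathbf 1[x+v\in A].
$$

A spin is negative after its update only if $h_x\le0$. The mean rate of change of $\Phi$ is therefore at most

$$
-\Phi+\Phi\sum_v\omega(v)\,e^{-|\theta\cdot v|/\delta}.
$$

The average of the last sum over $\theta$ is at most

$$
\delta\sum_{v\ne0}\frac{\omega(v)}{|v|}\lesssim\delta\,\eta^{-1/(2+\sigma)}\asymp\delta\, r^{\mathcal Z-1}.
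$$

If $\delta$ is a small multiple of $r^{1-\mathcal Z}$, some $\theta$ makes the sum smaller than $1/2$, and we fix that $\theta$.

**The case $\sigma\ge1$.** By Eq. (9), the vertices of the convex hull of $A$ flip at rate one, and no site outside the hull can join $A$. This resembles the convex peeling of an $r\times r$ grid, which Har-Peled and Lidický showed to take $\asymp r^{4/3}$ steps [10]. We follow the mean width of the hull, a potential related to that of Ref. [11].

Let $H(\theta)=\max_{x\in A}\theta\cdot x$, and let $W\in[0,3r]$ be its angular average. Put $\lambda=r^{1/3}$ and $\delta=\varepsilon'/\lambda$. Call $\theta$ *clear* if only one point of $A$ has $\theta\cdot x>H(\theta)-\delta$. Otherwise there are two such points, and their difference $v$ obeys $|\theta\cdot v|<\delta$.

The fraction of directions for which this happens with $|v|\le\lambda$ is $\lesssim\sum_{0<|v|\le\lambda}\delta/|v|\lesssim\varepsilon'$.

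If $|v|>\lambda$, then $|\theta^\perp\cdot v|\ge\lambda/2$. Let $\theta_\pm$ be the rotations of $\theta$ by $\pm\phi$, where $\sin\phi=6\delta/\lambda$. Testing $H(\theta_+)$ on one of the two points and $H(\theta_-)$ on the other gives

$$
\Delta(\theta):=H(\theta_+)+H(\theta_-)-2\cos\phi\,H(\theta)\ge\tfrac{\lambda}{2}\sin\phi-2\delta=\delta .
$$

By convexity $\Delta\ge0$ in every direction, and its average is $2(1-\cos\phi)W\lesssim r\delta^2/\lambda^2$. By Markov's inequality, these directions form a fraction $\lesssim r\delta/\lambda^2=\varepsilon'$.

For small $\varepsilon'$, at least half of all directions are thus clear. Let $m_x$ be the fraction of directions that are clear and have $x$ as their top point, so that $\sum_xm_x\ge1/2$. If $m_x>0$, then $x$ is a vertex, and its flip either empties $A$ or lowers $W$ by at least $\delta m_x$. No flip raises $W$. Take $\Phi=e^{W/\delta}$, with $\Phi(\emptyset)=0$. Its mean rate of change is at most $-\Phi\sum_x(1-e^{-m_x})\le-\Phi/4$.

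**Conclusion.** In both cases $r/\delta\asymp r^{\mathcal Z}$, and $e^{-3r/\delta}\le\Phi(A)\lesssim r^2e^{3r/\delta}$ for non-empty $A$. The probability in question at time $t$ is therefore $\lesssim r^2e^{6r/\delta-t/4}$. It suffices to take $c_1$ large. ∎

## V. Evolution of many domains

### A. Regions with few interfaces

A region with little interface need not be uniform. It may contain minority domains of many sizes, which spoil Lemma 2 and might help the outer phase to invade. We show that those in the invader's path close before it arrives. The merging of rectangles below comes from bootstrap percolation [12]. Confinement and erosion on increasing scales were used in Ref. [13] for the nearest-neighbour model with strongly biased initial states.

Put $M(n)=1$ for $\sigma\ne1$, and $M(n)=(\ln n)^{1/4}$ for $\sigma=1$.

**Lemma 4.** *There is $c_2>0$ with the following property. Let $n\le\mathcal L/4$ be a large integer, and let $Q_n$ initially contain $P_0\le c_2n/M(n)$ broken bonds. Then, except with probability at most $n^{-3}$, the number of spins of $Q_{n/2}$ that flip by time $c_2[n/M(n)]^{\mathcal Z}$ is $\lesssim P_0^2$.*

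*Proof.* **Covering the minority.** Some row and some column of $Q_n$ contain no broken bond. They cross, so they have the same sign, say positive. Every row and column of $Q_n$ then contains a positive spin. Hence each connected cluster of negative spins in $Q_n$ has a broken bond attached to it in every row and every column that it meets.

Define the *size* of a rectangle as its number of rows plus its number of columns. The bounding rectangles of the clusters have total size at most $P_0$. Whenever two rectangles are within distance $2w$, replace them by their common bounding rectangle. Each merger adds at most $4w$ to the total size, and there are at most $P_0$ mergers.

We end with a set $U$ as in Lemma 1, which initially confines $Q_n$. Its rectangles have sizes $p_i$ with $\sum_ip_i\lesssim P_0$, so $|U|\lesssim P_0^2$. It remains to show that $U$ confines $Q_{n/2}$ for the stated time.

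**Good radii.** Choose $m\asymp M(n)$, with $m\ge K$, so large that

$$
c_0\,mr\,\ell(mr)\ge c_1(2r)^{\mathcal Z}\qquad\text{for }\sqrt n\le r\le n/m. \tag{10}
$$

Pick a site $x_i$ in each rectangle, and let $\mu$ put mass $p_i$ at $\|x_i\|$. Take $\varepsilon=\varepsilon_0/(4m)$. By Eq. (8), at most $n/16$ integers fail to be $\varepsilon$-good if $c_2$ is small.

Let $b$ be good, and suppose that rectangle $i$ meets the ring $|\,\|x\|-b\,|\le\lambda$, with $\lambda\ge1$. Then $|\,\|x_i\|-b\,|\le\lambda+p_i$, so $p_i\le\varepsilon(\lambda+p_i)$ and hence $p_i\le\lambda$. All such rectangles thus have their masses in $[b-2\lambda,b+2\lambda]$, and their total size is at most $2\varepsilon\lambda$. With $\lambda=2mr$ we obtain:

$$
U\cap\{x:|\,\|x\|-b\,|\le2mr\}\ \text{ meets at most }\varepsilon_0r\text{ rows and columns.} \tag{11}
$$

Put $r_k=2^k\sqrt n$, $t_k=c_1r_k^{\mathcal Z}$ and $b_{-1}=\lfloor7n/8\rfloor$. For each $k\ge0$ with $2mr_k\le n/16$, let $b_k$ be the largest good integer not exceeding $b_{k-1}-2mr_k$. The total decrease is at most $n/8+n/16+O(\ln n)$, so all $b_k\ge n/2$. Let $\mathcal E_k$ be the event that $U$ confines $Q_{b_{k-1}}$ throughout $[0,t_k]$.

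**First step.** By Lemma 1, a spin of $Q_{n-w}\setminus U$ can turn negative only if another spin outside $U$, within distance $w$, is already negative. If $\mathcal E_0$ fails, tracing this back gives a chain of $j=\lfloor n/(8w)\rfloor$ distinct sites, with steps at most $w$, whose clocks ring in order before $t_0$. Since $t_0\lesssim n^{2/3}$, this has probability at most

$$
|Q_n|\,(2w+1)^{2j}\,t_0^j/j!\le e^{-n}.
$$

**Iteration.** Suppose that $\mathcal E_k$ occurs. For each $y$ in the ring $|\,\|y\|-b_k|\le mr_k$, the box $y+Q_{Kr_k}$ lies both in $Q_{b_{k-1}}$ and in the wider ring of Eq. (11). Lemma 3, applied around every such $y$, shows that the narrower ring is entirely positive at time $t_k$.

From that time on, apply Lemma 2 to the discs of radius $mr_k$ centred at the sites with $\|y\|=b_k$. By Eq. (10), the frame of $Q_{b_k}$ stays positive until $t_{k+1}$. Lemma 1 then gives $\mathcal E_{k+1}$. Adding the exceptional probabilities of Lemmas 2 and 3,

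$$
\mathbb P(\mathcal E_k\setminus\mathcal E_{k+1})\lesssim n^2e^{-r_k}.
$$

These errors and that of the first step sum to less than $n^{-3}$. For the last admissible $k$ we have $2mr_{k+1}>n/16$, so $t_{k+1}\gtrsim[n/M(n)]^{\mathcal Z}$. ∎

*Proof of Theorem 1.* If $P=0$, nothing flips. Otherwise choose a large integer $n\asymp t^{1/\mathcal Z}M(t)$ such that $c_2[n'/M(n')]^{\mathcal Z}\ge t$ for all $n'\ge n$. Then $nM(n)\asymp G(t)$, and $n\le\mathcal L/4$ by the restriction on $t$.

Let $P_y$ be the initial number of broken bonds in $y+Q_n$. Let $N_y$ be the number of spins of $y+Q_{n/2}$ that flip by time $t$. Summing over the torus,

$$
\sum_yP_y\lesssim n^2P,\qquad\sum_yN_y\asymp n^2N(t).
$$

There are three cases.

- If $P_y>c_2n/M(n)$, then $N_y\lesssim n^2\lesssim nM(n)P_y$.
- If $1\le P_y\le c_2n/M(n)$, Lemma 4 gives $\langle N_y\rangle\lesssim P_y^2+n^{-1}\lesssim nP_y$.
- If $P_y=0$, let $n_y\ge n$ be the largest integer up to $\mathcal L/4$ for which $y+Q_{n_y}$ contains no broken bond. Lemma 4 gives $\langle N_y\rangle\lesssim n^2n_y^{-3}$. Some broken bond lies within distance $3n_y$ of $y$, so the sum of $n_y^{-3}$ over these $y$ is $\lesssim P$.

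Adding up, $\langle N(t)\rangle\lesssim nM(n)P$, which is Eq. (5).

For optimality, take a single negative square whose side is a small multiple of $t^{1/\mathcal Z}$. By Lemmas 1 and 3 it has disappeared by time $t$ with probability close to one. Then $\langle N(t)\rangle\asymp P^2\asymp Pt^{1/\mathcal Z}$. ∎

### B. Determination of the growth exponent

We now prove Theorem 2. Put $g(r,t)=\mathbb P(s_0(t)\ne s_{re_1}(t))=[1-C(r,t)]/2$. Apply Theorem 1 to the configuration at a time $t_w$. By translation invariance, a given spin flips during $[t_w,t_w+t]$ with probability at most $c_3\rho(t_w)G(t)$, for a constant $c_3\ge1$. Hence

$$
|g(r,t')-g(r,t_w)|\le2c_3\,\rho(t_w)\,G(t)\qquad(t_w\le t'\le t_w+t). \tag{12}
$$

*Proof of (a).* For $1\le j<k$, Eqs. (3) and (12) give

$$
\frac14\le g\big(L(2^j),2^j\big)\le L(2^j)\,\rho(2^k)+2c_3\sum_{i=j}^{k-1}\rho(2^i)G(2^i).
$$

If the series (6) converged, the right-hand side would vanish on letting first $k\to\infty$ and then $j\to\infty$. ∎

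*Proof of (b).* Fix $t$ and put $\rho_*=1/[16c_3G(t)]$, which is less than $\rho(0)=1$. By (H1), it suffices to show that $\rho(t)\gtrsim\rho_*$. If $\rho(t)<\rho_*$, continuity gives $t_w<t$ with $\rho(t_w)=\rho_*$. Equation (12) yields $g(L(t_w),t)\ge1/4-1/8$. By Eq. (3) and (H1),

$$
\rho(t)\ge\frac1{8L(t_w)}\gtrsim\rho(t_w)=\rho_* .\qquad∎
$$

*Proof of (c).* Constants may now depend on those in the hypotheses. Put $\bar\sigma=\min(\sigma,1)$. The excess energy per site is

$$
E(t)=\sum_vJ(v)\,\mathbb P\big(s_0(t)\ne s_v(t)\big).
$$

Equation (3) gives $E\lesssim\sum_vJ(v)\min(1,|v|\rho)\lesssim\rho^{\bar\sigma}$. Conversely, $E\gtrsim\rho\gtrsim1/L$. Summing the inequality $\mathbb P(s_0\ne s_v)+\mathbb P(s_v\ne s_{Le_1})\ge1/4$ over $0<|v|<L$ also gives $E\gtrsim L^{-\sigma}$. With (H1), therefore,

$$
E(t)\asymp L(t)^{-\bar\sigma}. \tag{13}
$$

Suppose that the island of (H2) is present at time $t$. Put $r'=3r/\varepsilon_0$, $t_*=c_1(r')^{\mathcal Z}$ and $b=\lfloor K_1r/2\rfloor$. If $K_1$ is large, then $b\ge Kr'$, and Lemma 2, applied to discs of radius $b/2$, keeps the frame of $Q_b$ positive for a time $t_*$. By Lemma 1, $Q_r$ confines $Q_b$ meanwhile. By Lemma 3 at scale $r'$, the island has disappeared at time $t+t_*$. All this holds with conditional probability tending to one.

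Let $B$ be the set of sites of $Q_r$ that are negative at some time in this interval, so that $|B|\ge pr^2$. Order $B$ by the times of the last flips. At the last flip of $x\in B$,

$$
h_x\ge\sum_{y\notin B}J(y-x)+\sum_{y\in B\text{ earlier}}J(y-x)-\sum_{y\in B\text{ later}}J(y-x)-c'(K_1r)^{-\sigma}.
$$

The two middle terms cancel on summing over $x\in B$. The first term is $\gtrsim r^{-\sigma}$, so it exceeds twice the last for large $K_1$. It is also $\gtrsim1$ for the extreme sites of $B$ in each row or column, and there are at least $|B|^{1/2}$ of these.

The last flips alone thus release an energy $\gtrsim\max(r^{2-\sigma},r)=r^{2-\bar\sigma}$ in $Q_r$, and no flip absorbs energy. By translation invariance and Eq. (13),

$$
E(t)-E(t+t_*)\gtrsim r^{-\bar\sigma}\asymp E(t).
$$

So the non-decreasing length $E^{-1/\bar\sigma}\asymp L$ grows by a fixed factor within a time $t_*\asymp L^{\mathcal Z}$. Summing the geometric series of these times gives $L(t)\gtrsim t^{1/\mathcal Z}$. Part (b) is the opposite bound. ∎

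## VI. The honeycomb lattice

The honeycomb lattice is not symmetric under inversion about a site, so Eq. (2) fails. We prove Theorem 3 by showing that each spin on a suitable interface keeps one uncompensated nearest-neighbour bond, which outweighs the imbalance of all the others.

**Construction.** Let $d_1,d_2,d_3$ be the three unit bond vectors, with $d_1+d_2+d_3=0$. The centres of the hexagons form the triangular lattice $\Lambda$ generated by the differences $d_i-d_j$. The hexagon centred at $y$ has vertices $y\pm d_i$.

Fix a large $R_0$. Consider the finitely many unit vectors $\nu$ orthogonal to some $u\in\Lambda$ with $0<|u|\le R_0$. Let $\Pi$ be the polygon defined by $\nu\cdot y\le R$ for all these $\nu$. Take $R$ so large that no point of $\Pi$ is within distance $R_0$ of the lines of two non-adjacent sides. Let $F$ consist of the vertices of all hexagons centred in $\Pi$, and let its spins be positive.

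For $y\in\Pi\cap\Lambda$, choose two adjacent normals $\nu_1,\nu_2$ that include those of all side lines within distance $R_0$ of $y$. Choose a unit vector $\theta$ strictly between them and orthogonal to no non-zero vector of $\Lambda$. For $u\in\Lambda$ with $|u|\le R_0$, the projection of $u$ does not change sign on the open arc from $\nu_1$ to $\nu_2$. Hence

$$
u\in\Lambda,\quad|u|\le R_0,\quad\theta\cdot u\le0\qquad\Longrightarrow\qquad y+u\in\Pi . \tag{14}
$$

**The local field.** By inversion symmetry about the origin, it suffices to treat a vertex $x=y+d_i$. Rename the bond vectors $d_-,d,d_+$ in increasing order of their projections on $\theta$. The middle one satisfies $|\theta\cdot d|\le1/2$.

The two sublattices consist of the sites $x+u$ and $x+d+u$, with $u\in\Lambda$. The site $x+u$ is a vertex of the hexagon centred at $y+u$. The site $x+d+u$ is a vertex of the one centred at

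$$
x+d+u+d_-=y+u+(d_i-d_+),
$$

and $\theta\cdot(d_i-d_+)\le0$. By Eq. (14), both sites lie in $F$ whenever $\theta\cdot u\le0$ and $|u|\le R_0-2$.

Bound all other spins below by $-1$. Up to an error $O(R_0^{-\sigma})$, the contributions of the sites $x\pm u$ cancel. Choosing axes with $d=(1,0)$ and pairing $u$ with $-u$ on the other sublattice, we find

$$
h_x\ge1+\sum_{u\in\Lambda,\ u_1>0}{\rm sgn}(\theta\cdot u)\,D(u)-O(R_0^{-\sigma}),\qquad
D(u)=|u-d|^{-2-\sigma}-|u+d|^{-2-\sigma}. \tag{15}
$$

The leading $1$ comes from the neighbour $x+d$.

**The imbalance.** The vectors of $\Lambda$ are $u=(3p/2,\sqrt3q/2)$, with integers $p\equiv q\pmod 2$. We have $|\theta_1|\le1/2$ and $|\theta_2|\ge\sqrt3/2$. If $|q|\ge p>0$, the terms $(p,q)$ and $(p,-q)$ therefore have opposite signs and cancel. For each $p\ge2$ there remain $p-1$ values of $q$, and for $p=1$ none.

At fixed $p$, $D(u)$ is positive and decreases with $|u_2|$. Moreover, $(2+\sigma)\xi^{-\sigma}\le2$ for $\xi\ge2$. Thus, for $p\ge2$,

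$$
D(u)\le\int_{3p/2-1}^{3p/2+1}\frac{(2+\sigma)\,d\xi}{\xi^{3+\sigma}}\le\int_{3p/2-1}^{3p/2+1}\frac{2\,d\xi}{\xi^3}=\frac{6p}{(9p^2/4-1)^2}\le\frac3{2p^3}.
$$

The sum in Eq. (15) is then at most, in absolute value,

$$
\frac32\sum_{p\ge2}\frac{p-1}{p^3}\le\frac32\sum_{p\ge2}\frac1{p(p+1)}=\frac34 .
$$

Hence $h_x\ge1/4-O(R_0^{-\sigma})\ge1/8$ for large $R_0$, and no spin of $F$ ever flips.

**The quench.** Let $v\in\Lambda$ be longer than the diameter of $F$. With probability $4^{-|F|}$, the set $F$ is initially positive and $F+v$ is initially negative. Both then stay so forever. For $x\in F$ and all $t$,

$$
\mathbb P\big(s_x(t)\ne s_{x+v}(t)\big)\ge4^{-|F|}. \tag{16}
$$

A fixed path from $x$ to $x+v$ contains a broken bond with at least this probability, so $\inf_t\rho(t)>0$. The scaling form in Theorem 3 would force the left-hand side of Eq. (16) to tend to zero. This completes the proof. ∎

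## VII. Conclusions

We have bounded the zero-temperature kinetics of the long-range Ising model for arbitrary arrangements of domains, with the optimal exponent. For $\sigma\ge1$, the interface density cannot decay with an exponent larger than the value $3/4$ reported in Refs. [8,9].

The proposed universality has two limits. On the honeycomb lattice the interface density does not tend to zero for any $\sigma>0$, a result that needs no hypothesis. On Bravais lattices with $\sigma<1$, the hypotheses (H1) and (H2) force $1/z=(2+\sigma)/(2+2\sigma)>3/4$. This agrees in direction with the single-bubble data of Ref. [8], where the excess over $3/4$ was ascribed to finite-size effects. At $\sigma=0.6$ it gives $13/16$, so under these hypotheses the values $0.72$–$0.77$ fitted in Ref. [9] must be pre-asymptotic.

We have not obtained an unconditional two-sided growth law. Hypotheses (H1) and (H2) are not derived from the random initial state, and neither is the finiteness of $L(t)$. Theorem 2(c) reduces the growth law for $\sigma\ne1$ to those two equal-time properties. The correct logarithm at $\sigma=1$, the crossover at small $T>0$ and the many-domain problem in $d\ge3$ also remain open here.

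## Appendix: Lattice sums near a curved interface

We construct the weights of Eq. (7). Put $\ell=\varepsilon\ell(r)$, with $\varepsilon$ a small constant, and set $\delta=1/\ell\le1$ and $\lambda_0=\sqrt{r\delta}$. Since $\ell^3\le\varepsilon^3r$, we may assume that $\lambda_0\ge3\ell$. Fix $x$ with $r/4\le|x|\le r$, and let $\theta=x/|x|$. For every $v$,

$$
0\le|x+v|-|x|-\theta\cdot v\le2|v|^2/r. \tag{A1}
$$

**A stabilising pair.** The rectangle $|\theta\cdot v|\le\delta$, $|\theta^\perp\cdot v|\le\ell$ has area $4$. By Minkowski's theorem it contains a non-zero lattice vector. Let $u$ be a shortest non-zero lattice vector with $|\theta\cdot u|\le\delta$. Then $|u|\le2\ell$, and Eq. (A1) gives $|x\pm u|\le|x|+2\delta$.

**Counting.** A *strip* will mean one orthogonal to $\theta$. Distinct lattice points in a strip of width $\delta$ are at least $|u|\ge\delta$ apart. Hence, for $\beta\ge\delta$ and $\lambda\ge|u|$, the number of lattice points with $|v|\le\lambda$ in a strip of width $\beta$ is

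$$
\lesssim(\beta/\delta)\,(\lambda/|u|). \tag{A2}
$$

Call $V\subset\mathbb Z^2$ *thin* if, for every $\lambda\ge\lambda_0$, its points with $|v|\le\lambda$ lie in a strip of width $4\lambda^2/r$. For a thin set, Eq. (A2) on dyadic scales gives

$$
\sum_{v\in V,\ |v|>\lambda_0}J(v)\lesssim\frac{\ell}{|u|\,r}\sum_{\lambda=2^j\lambda_0\le r}\lambda^{1-\sigma}+r^{-\sigma}\lesssim\frac{\ell}{|u|}\,S .
$$

Here $S$ equals $r^{-\sigma}$, $(\ln r)/r$ or $\lambda_0^{1-\sigma}/r$, for $\sigma<1$, $\sigma=1$ or $\sigma>1$ respectively. The ratio of this bound to $J(u)$ is $\lesssim\ell^{2+\sigma}S$, which in the three cases equals $\varepsilon^{2+\sigma}$, $\varepsilon^3$ or $\varepsilon^{3(1+\sigma)/2}$. We fix $\varepsilon$ so small that, for every thin $V$,

$$
\sum_{v\in V,\ |v|>\lambda_0}J(v)\le J(u). \tag{A3}
$$

**The weights.** Call $v$ *inner* if $|x+v|\le|x|+2\delta$. Set $\omega_x(v)=\min\{1,2J(v)/J(u)\}$ for inner $v$, and $\omega_x(v)=0$ otherwise.

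If neither $v$ nor $-v$ is inner, Eq. (A1) gives $|\theta\cdot v|<2|v|^2/r-2\delta$. These vectors form a thin set and all have $|v|>\lambda_0$. Both $u$ and $-u$ are inner. If $s_{x+v}$ were positive for every inner $v$, Eqs. (2) and (A3) would give $h_x\ge2J(u)-J(u)=J(u)$. Each negative inner spin lowers the field by $2J(v)$. This proves the first inequality in (7).

For the second, split the inner vectors into the shells

$$
V_k=\{v:(k-1)\delta<|x+v|-|x|\le k\delta\},\qquad k\le2 .
$$

Each shell is thin by Eq. (A1). By Eq. (A3), its points with $|v|>\lambda_0$ have total weight at most $2$. Its other points lie in a strip of width $4\delta$, and $\omega_x(v)\lesssim\min\{1,(|u|/|v|)^{2+\sigma}\}$, so by Eq. (A2) their total weight is $\lesssim1$. Therefore

$$
\sum_v\omega_x(v)\,e^{(|x+v|-|x|)/\delta}\lesssim\sum_{k\le2}e^k\lesssim1 .\qquad∎
$$
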